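\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\ev}{\mathbf e}
\newcommand{\hh}{\mathfrak h}

\begin{document}

\title{The Exact Schr\"odinger Equation From a Quadratic Hamiltonian System of Finite Signal Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local quadratic Hamiltonian density, of first order in the derivatives, for one visible pair of canonical fields and countably many hidden pairs. No signal travels faster than $c$. For every nonnegative, locally integrable potential, the solutions with frequencies $|\hbar\omega|<mc^2/\sqrt{27}$ correspond one-to-one to the solutions of the Schr\"odinger equation with energies in that range. No limit is taken and there is no error term. Magnetic fields and the Coulomb potential are also covered. The visible field of every solution, slow or not, tends to an exact Schr\"odinger solution as $t\to\infty$. If the hidden fields start at zero, the error is $O(c^{-2})$ uniformly for all time. We prove that, among conservative first-order systems of speed at most $c$, the constant $1/\sqrt{27}$ cannot be increased, the error bound is optimal up to a numerical factor, and finitely many hidden pairs never suffice. We also determine which asymmetric frequency windows can be attained.
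\end{abstract}

\maketitle

The system studied here has two sequences of complex fields $\Phi_j(x,t)$ and $X_j(x,t)$, where $j=0,1,2,\dots$ and $x\in\mathbb R^n$. The $\Phi_j$ with even $j$ and the $X_j$ with odd $j$ have one component and will be called scalars. The others have $n+1$ components and will be called vectors. Each complex component $z=(q+ip)/\sqrt2$ stands for a canonical pair $(q,p)$ \cite{strocchi}. We call $\psi=\Phi_0$ the visible field and all the others hidden. Yeung \cite{yeung} obtained the Schr\"odinger equation from $2n$ hidden pairs by neglecting their time derivatives. We shall obtain it with nothing neglected. For now the units are $\hbar=1$, $m=1/2$, $c=2$, so that the unit of energy is $mc^2/2$.

The external field is given by $0\le U\in L^1_{\rm loc}(\mathbb R^n)$ and $w\in L^2_{\rm loc}(\mathbb R^n;\mathbb C^n)$. Let $\hh_0$ and $\hh_1$ be the spaces of square integrable scalars and vectors, and put
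\begin{equation}
D\psi=\big((\nabla+w)\psi,\ \sqrt U\,\psi\big),\qquad
\cD=\begin{pmatrix}0&D^*\\ D&0\end{pmatrix},\qquad h=D^*D .
\end{equation}
The domain of $D$ consists of all $\psi\in\hh_0$ for which the distribution $D\psi$ lies in $\hh_1$. Then $D$ is closed and densely defined, so $\cD$ is self-adjoint on $\hh=\hh_0\oplus\hh_1$. It turns scalars into vectors and vectors into scalars, and $\cD^2=h$ on scalars.

For $w=0$ and $U=V$, the operator $h$ is $-\nabla^2+V$, defined by its quadratic form. The choice $w=-i\mathcal A$ adds a vector potential $\mathcal A$. In three dimensions, $w=\zeta x/(2|x|)$ and $U=0$ give $h=-\nabla^2-\zeta/|x|+\zeta^2/4$, the Coulomb problem with energies counted from the ground state.

Fix a number $\theta$ with $-2<\theta<1$; the case of most interest is $\theta=0$. Define positive constants $\mu$ and $y$ by
\begin{equation}
\mu^2=\frac{2+\theta}{3},\qquad y^2=4(1-\mu^2).
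\end{equation}
We take as Hamiltonian density
\begin{equation}\label{density}
\begin{split}
\mathcal H=\sum_{j\ge0}\Big[\,&2\mu\,{\rm Re}\big(\bar\Phi_{j+1}\cdot\cD\Phi_j-\bar X_{j+1}\cdot\cD X_j\big)
+2y\,{\rm Re}\,\bar X_j\cdot\big(\cD\Phi_j-\mu\Phi_{j+1}\big)\\
&-\mu^2|\Phi_{j+1}|^2+(\mu^2+2\theta)|X_j|^2\,\Big].
\end{split}
\end{equation}
It involves only the fields, their first derivatives, and $U$ and $w$, all at the same point. Hamilton's equations for $H=\int\mathcal H\,d^nx$ have the complex form $i\partial_tz=\delta H/\delta\bar z$. With $\Phi_{-1}=X_{-1}=0$ they read
\begin{equation}\label{motion}
\begin{aligned}
i\partial_t\Phi_j&=\mu\cD(\Phi_{j+1}+\Phi_{j-1})-\mu^2(1-\delta_{j0})\Phi_j+y(\cD X_j-\mu X_{j-1}),\\
i\partial_tX_j&=-\mu\cD(X_{j+1}+X_{j-1})+(\mu^2+2\theta)X_j+y(\cD\Phi_j-\mu\Phi_{j+1}).
\end{aligned}
\end{equation}

To solve them, let $S$ act on $\ell^2=\ell^2(\{0,1,\dots\})$ by $(Sf)_j=\mu f_{j+1}$, so that $SS^*=\mu^2$. For $\Psi=(\Phi,X)$, Eq.~(\ref{motion}) is $i\partial_t\Psi=\Omega\Psi$, where $\Omega=\cD\otimes A+1\otimes B$ and
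\begin{equation}
A=\begin{pmatrix}S+S^*&y\\ y&-S-S^*\end{pmatrix},\qquad
B=\begin{pmatrix}-S^*S&-yS^*\\ -yS&\mu^2+2\theta\end{pmatrix}.
\end{equation}
Since $A^2=(S+S^*)^2+y^2$, we have $y^2\le A^2\le4$.

Allow for a moment every $\Phi_j$ and $X_j$ to lie in the whole of $\hh$. By the spectral theorem we may represent $\hh$ as an $L^2$ space on which $\cD$ is multiplication by a real function $\lambda$. Then $\Omega$ is multiplication by the operator
\begin{equation}
M(\lambda)=\lambda A+B\qquad\text{on }\ell^2\oplus\ell^2 .
\end{equation}
Thus $\Omega$ is self-adjoint on the domain of $\cD\otimes1$, and functions of $\Omega$ can be computed separately for each $\lambda$ (Ref.~\cite{rs}, Theorem XIII.85).

Let $\Gamma$ be $+1$ on scalars and $-1$ on vectors. The unitary involution $\Phi_j\mapsto(-1)^j\Gamma\Phi_j$, $X_j\mapsto(-1)^{j+1}\Gamma X_j$ commutes with $\Omega$. Its $+1$ eigenspace $\mathcal P$ is the phase space we started with, and we restrict $\Omega$ to it. A solution means $\Psi(t)=e^{-it\Omega}\Psi(0)$ with $\Psi(0)\in\mathcal P$. We say that it has frequencies in $I$ if it lies in the range of the spectral projection $1_I(\Omega)$.

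The signal speed is at most $c=2$. To see this, let $\Psi(0)$ vanish outside a closed set $\Sigma$, and put $\chi=\exp[\kappa\min({\rm dist}(x,\Sigma),R)]$ with $\kappa>0$. Multiplication by the bounded Lipschitz function $\chi$ preserves the domain of $D$ and, by duality, that of $D^*$. The commutator $[\Omega,\chi]=[\cD,\chi]\otimes A$ is multiplication by a matrix of norm at most $2|\nabla\chi|\le2\kappa\chi$. Hence
\begin{equation}
\langle\Psi(t),\chi\Psi(t)\rangle\le e^{2\kappa|t|}\langle\Psi(0),\chi\Psi(0)\rangle ,
\end{equation}
first for data in the domain of $\Omega$ and then, by density, for all data. The squared norm of $\Psi(t)$ at distance $R$ or more from $\Sigma$ is therefore at most $e^{\kappa(2|t|-R)}\|\Psi(0)\|^2$. For $R>2|t|$ this tends to zero as $\kappa\to\infty$.

We now find the spectrum of $M(\lambda)$. With $L=\lambda-S$,
\begin{equation}
M(\lambda)-\theta=\begin{pmatrix}\lambda^2-\theta-L^*L&yL^*\\ yL&-(\lambda^2-\theta-LL^*)\end{pmatrix}.
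\end{equation}
The kernel of $L$ is spanned by the sequence $(\lambda/\mu)^j$ if $|\lambda|<\mu$, and is trivial otherwise. Put
\begin{equation}
\rho(E)=\max(1-E/\mu^2,\,0)^{1/2},\qquad
u_\lambda=\big(\rho(\lambda^2)(\lambda/\mu)^j\big)_{j\ge0}\oplus0 .
\end{equation}
Then $u_\lambda$ is a unit vector for $|\lambda|<\mu$, is zero otherwise, and satisfies
\begin{equation}\label{branch}
M(\lambda)u_\lambda=\lambda^2u_\lambda .
\end{equation}

The rest of the spectrum is found by squaring, as for supersymmetric Dirac operators \cite{thaller}. The off-diagonal blocks cancel, leaving
\begin{equation}
(M(\lambda)-\theta)^2=F(L^*L)\oplus F(LL^*),\qquad F(r)=(\lambda^2-\theta-r)^2+y^2r .
\end{equation}
The operator $L^*$ is injective. By the polar decomposition, $L^*L$ on $(\ker L)^\perp$ is therefore unitarily equivalent to $LL^*=\lambda^2+\mu^2-\lambda(S+S^*)$. The sine transform turns $S+S^*$ into multiplication by $2\xi$ on $L^2([-\mu,\mu],d\xi)$. So on $u_\lambda^\perp$ the operator $(M(\lambda)-\theta)^2$ is equivalent to two copies of multiplication by $F(\lambda^2+\mu^2-2\lambda\xi)$. Writing $d=\mu^2-\theta$ and $s=\lambda\xi/\mu-\mu$, we find
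\begin{equation}\label{squares}
\begin{aligned}
F(\lambda^2+\mu^2-2\lambda\xi)&=(d+2\mu s)^2+y^2s^2+y^2\lambda^2(1-\xi^2/\mu^2)\\
&=(1-\mu^2)d^2+(2s+\mu d)^2+y^2\lambda^2(1-\xi^2/\mu^2).
\end{aligned}
\end{equation}
The last two terms are nonnegative. Hence, for every real $\lambda$, the restriction of $M(\lambda)$ to $u_\lambda^\perp$ has no spectrum in the window
\begin{equation}\label{window}
I_\theta=(\theta-\gamma,\ \theta+\gamma),\qquad
\gamma=d\sqrt{1-\mu^2}=\frac{2}{\sqrt{27}}\,(1-\theta)^{3/2}.
\end{equation}
Note that $\theta+\gamma<\theta+d=\mu^2$.

Let $W$ be multiplication by $u_\lambda$, that is,
\begin{equation}\label{W}
W\varphi=(\Phi,X),\qquad \Phi_j=(\cD/\mu)^j\rho(\cD^2)\varphi,\qquad X_j=0 .
\end{equation}
The map $W$ sends $\hh_0$ into $\mathcal P$, and its adjoint $W^*\Psi=\sum_j(\cD/\mu)^j\rho(\cD^2)\Phi_j$ sends $\mathcal P$ into $\hh_0$. On these spaces, Eqs.~(\ref{branch}) and (\ref{window}) give
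\begin{equation}\label{intertwine}
W^*W=1_{[0,\mu^2)}(h),\qquad e^{-it\Omega}W=We^{-ith},\qquad 1_I(\Omega)=W\,1_I(h)\,W^*
\end{equation}
for every Borel set $I\subset I_\theta$. So the solutions with frequencies in $I$ are precisely the $We^{-ith}\varphi$ with $\varphi$ in the range of $1_I(h)$. Their visible field is $\psi(t)=e^{-ith}\rho(h)\varphi$, and $\rho(h)$ is invertible on that range. In particular
\begin{equation}\label{schr}
i\partial_t\psi=h\psi .
\end{equation}
Call a system \emph{exact in $I$} if $\Psi\mapsto\psi$ maps its solutions with frequencies in $I$ one-to-one onto the solutions of Eq.~(\ref{schr}) with energies in $I$. We have proved our first result.

\medskip\noindent
{\bf (I)} \emph{For every $U$ and $w$, the system (\ref{density}) has signal speed at most $c$ and is exact in $I_\theta$ and in all its subintervals. For $\theta=0$ the window is $|\omega|<2/\sqrt{27}$.}
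\medskip

The Hamiltonian structure is reproduced as well. On the low-frequency sector $W$ is an isometry, so it preserves the symplectic form, which is twice the imaginary part of the inner product. The canonically normalized wave function $\varphi=\rho(h)^{-1}\psi$ also solves Eq.~(\ref{schr}). By the binomial series it is a fixed combination of the fields at one point, and the Hamiltonian is its energy expectation value:
\begin{equation}
\varphi(x)=\sum_{l\ge0}\binom{2l}{l}4^{-l}\,\Phi_{2l}(x),\qquad
H=\langle\Psi,\Omega\Psi\rangle=\langle\varphi,h\varphi\rangle .
\end{equation}
The series converges in $L^2$ because $\theta+\gamma<\mu^2$. Taking $I=\{E\}$ in Eq.~(\ref{intertwine}) shows that the normal modes of frequency $E\in I_\theta$ are exactly the images under $W$ of the eigenstates of $h$ with energy $E$. Multiplicities agree, and the window contains no other modes.

We next drop the restriction to low frequencies. Let $\ev=(1,0,0,\dots)\oplus0$, so that $\langle\ev,u_\lambda\rangle=\rho(\lambda^2)$. For an arbitrary solution put $\psi_\infty=\rho(h)W^*\Psi(0)$. At each $\lambda$, the difference $\psi(t)-e^{-ith}\psi_\infty$ equals $\langle\ev,e^{-itM(\lambda)}v\rangle$, where $v$ is the part of the initial value orthogonal to $u_\lambda$.

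If $\lambda=0$ this vanishes, since $u_0=\ev$. If $\lambda\ne0$, Eq.~(\ref{squares}) is a nonconstant polynomial in $\xi$, so $(M(\lambda)-\theta)^2$ has absolutely continuous spectrum on $u_\lambda^\perp$. The same then holds for $M(\lambda)$, because $E\mapsto(E-\theta)^2$ sends null sets to null sets. By the Riemann--Lebesgue lemma the matrix element tends to zero as $t\to\pm\infty$. It is bounded by $\|v\|$, so dominated convergence applies.

Suppose in particular that the hidden fields vanish at $t=0$. Then $\psi(t)$ is obtained from $\psi(0)$ on multiplying by $\langle\ev,e^{-itM(\lambda)}\ev\rangle$. This number is $\rho(\lambda^2)^2e^{-it\lambda^2}$ plus a term of modulus at most $1-\rho(\lambda^2)^2$. It therefore differs from $e^{-it\lambda^2}$ by at most $2\min(\lambda^2/\mu^2,1)$. This gives the second result.

\medskip\noindent
{\bf (II)} \emph{Every solution of Eq.~(\ref{motion}) satisfies $\|\psi(t)-e^{-ith}\psi_\infty\|\to0$ as $t\to\pm\infty$. If $\theta=0$, the hidden fields start at zero and $\psi(0)=\psi_0$, then}
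\begin{equation}\label{upper}
\sup_{t\in\mathbb R}\|\psi(t)-e^{-ith}\psi_0\|\le3\,\|\min(h,1)\,\psi_0\| .
\end{equation}

We now show that no other system does better, even for the free particle $h=-\nabla^2$. Consider any conservative first-order system
\begin{equation}\label{class}
i\partial_t\Psi=\Big(-i\sum_{l=1}^nA_l\partial_l+B\Big)\Psi,\qquad
\Psi(t)\in L^2(\mathbb R^n;K),\qquad \psi(x)=\langle\ev,\Psi(x)\rangle .
\end{equation}
From here on $K$ is any separable Hilbert space, $\ev\in K$ is a unit vector, and $A_l$ and $B$ are any self-adjoint operators on $K$. The operator $B$ may be unbounded. We require the characteristic speeds to be at most $c$, which means $\|\sum_l\nu_lA_l\|\le2$ for all unit vectors $\nu$. The free case of Eq.~(\ref{motion}), that of Ref.~\cite{yeung}, and the Dirac equation all belong to this class.

In Fourier space the generator is $M(k)=\sum_lk_lA_l+B$. Let $P(k)$ project onto $\ker(M(k)-k^2)$. It is the strong limit of the time averages of $e^{-it(M(k)-k^2)}$, so it is measurable in $k$, and by dominated convergence
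\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_0^Te^{itk^2}\hat\psi(t,k)\,dt=\langle\ev,P(k)\hat\Psi(0,k)\rangle\qquad\text{in }L^2 .
\end{equation}
If $K$ is finite dimensional, $\det(M(k)-k^2)$ is a nonzero polynomial, and $P(k)=0$ almost everywhere. Then every solution, however it is prepared, and every $\phi\in L^2$ satisfy
\begin{equation}\label{finite}
\limsup_{t\to\infty}\|\psi(t)-e^{-ith}\phi\|\ge\|\phi\| .
\end{equation}

For general $K$, fix a direction $\nu$ and write $A=\sum_l\nu_lA_l$ and $M(\lambda)=\lambda A+B$. Suppose that for each $\lambda$ in a set $\Lambda\subset\mathbb R$ we are given a unit vector with $M(\lambda)u_\lambda=\lambda^2u_\lambda$. For $\lambda\ne\lambda'$, taking the matrix element of $M(\lambda)-M(\lambda')$ gives
\begin{equation}\label{gram}
\langle u_{\lambda'},Au_\lambda\rangle=(\lambda+\lambda')\langle u_{\lambda'},u_\lambda\rangle .
\end{equation}
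The subset $\{(\lambda,u_\lambda)\}$ of the separable space $\mathbb R\times K$ has only countably many isolated points. At all its other points Eq.~(\ref{gram}) extends to $\lambda'=\lambda$ by continuity. After deleting countably many points from $\Lambda$, we may thus use Eq.~(\ref{gram}) for all $\lambda,\lambda'\in\Lambda$.

This already limits the accuracy. Let $\Psi(0)=\psi_0\ev$ and $\alpha(k)=\|P(k)\ev\|^2$. By Eq.~(\ref{mean}), the upper limit in time of $\|\psi(t)-e^{-ith}\psi_0\|$ is at least $\|(1-\alpha)\hat\psi_0\|$. On the line $k=\lambda\nu$, take $u_\lambda$ proportional to $P(k)\ev$ wherever $\alpha(k)>0$.

Suppose that $\pm\lambda\in\Lambda$, and put $\cos\beta=|\langle u_\lambda,u_{-\lambda}\rangle|$ with $0\le\beta\le\pi/2$. The difference of the projections onto these two vectors has trace norm $2\sin\beta$, and their sum has norm $1+\cos\beta$. The two expectation values of $A$ are $\pm2\lambda$ and $\|A\|\le2$, so $|\lambda|\le\sin\beta$. Hence
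\[
\alpha(k)+\alpha(-k)\le1+\cos\beta\le2-k^2/2 .
\]
If instead one of $\alpha(\pm k)$ vanishes, their sum is at most $1$. So $[1-\alpha(k)]+[1-\alpha(-k)]\ge\frac12\min(k^2,1)$ almost everywhere. For real $\psi_0$ the function $|\hat\psi_0|$ is even, and symmetrizing in $k$ gives
\begin{equation}\label{lower}
\limsup_{t\to\infty}\|\psi(t)-e^{-ith}\psi_0\|\ge\tfrac14\,\|\min(h,1)\,\psi_0\| .
\end{equation}

\medskip\noindent
{\bf (III)} \emph{No system (\ref{class}) with finitely many fields can follow a nonzero free Schr\"odinger solution for all time, in the sense of Eq.~(\ref{finite}). Every system (\ref{class}) with hidden fields initially zero obeys Eq.~(\ref{lower}) for real $\psi_0$. Thus Eq.~(\ref{upper}) is optimal to within a factor of $12$.}
\medskip

It remains to bound the window. Assume that a system (\ref{class}) is exact in $I=(-a,b)$, where $a\ge0$ and $b>0$. By Eq.~(\ref{mean}), $P(k)\ne0$ on a set of positive measure.

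Moreover, $1_I(M(k))$ has rank at most one for almost every $k$. Indeed, let $E'(k)$ project onto the vectors in its range that are orthogonal to $\ev$. For $f\in K$, the solution with $\hat\Psi(0,k)=e^{-k^2}E'(k)f$ has frequencies in $I$ and $\psi(0)=0$, so it vanishes by exactness. Letting $f$ run through a basis shows that $E'(k)=0$ almost everywhere.

Using polar coordinates, we can therefore choose the direction $\nu$ and a number $\lambda_0>0$ with two properties. The set $\Lambda\cap[\lambda_0,\infty)$ is uncountable, and $1_I(M(\lambda))$ has finite rank for almost every real $\lambda$. We claim that the first property yields a number $\sigma\in(0,1]$ and unit vectors $v_N$ in the domain of $B$ such that
\begin{equation}\label{weyl}
v_N\to0\ \text{weakly},\qquad (M(\sigma)-\sigma^2)v_N\to0,\qquad\langle v_N,Av_N\rangle\to2\sigma .
\end{equation}

To prove the claim, let $Y\subset K^3$ be the closed linear span of the vectors $(u_\lambda,\lambda u_\lambda,\lambda^2u_\lambda)$, $\lambda\in\Lambda$. Every $f=(f_0,f_1,f_2)\in Y$ has $f_0$ in the domain of $B$ and satisfies
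\begin{equation}\label{Y}
Bf_0+Af_1=f_2,\qquad \langle f_0,Af_0\rangle=2\,{\rm Re}\langle f_0,f_1\rangle .
\end{equation}
For finite combinations these follow from the eigenvalue equation and Eq.~(\ref{gram}). They pass to the closure because $A$ is bounded and $B$ is closed. For real $\sigma$ define the bounded operator
\begin{equation}
R_\sigma:Y\to K^2,\qquad R_\sigma f=(f_1-\sigma f_0,\ f_2-\sigma f_1).
\end{equation}
It has a nonzero kernel when $\sigma\in\Lambda$. It is injective when $\sigma>1$, because $R_\sigma f=0$ implies $\langle f_0,Af_0\rangle=2\sigma\|f_0\|^2$, which forces $f_0=0$ and then $f=0$.

We use the punctured neighbourhood theorem (Ref.~\cite{kato}, Theorem IV.5.31). It states that if a bounded operator $R$ has closed range and finite dimensional kernel, and $R'$ is bounded, then $\dim\ker(R+zR')$ is constant for all sufficiently small $z\ne0$. Suppose that $R_\sigma$ met this hypothesis for every $\sigma\ge\lambda_0$. The constant attached to each $\sigma$ would be locally constant in $\sigma$ and zero for $\sigma>1$, hence zero throughout. Then $\Lambda\cap[\lambda_0,\infty)$ would be discrete, although it is uncountable.

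So the hypothesis fails at some $\sigma\ge\lambda_0$. There $0$ is in the essential spectrum of $R_\sigma^*R_\sigma$, and there is an orthonormal sequence $f^N\in Y$ with $R_\sigma f^N\to0$. It follows that $\|f_0^N\|^2\to(1+\sigma^2+\sigma^4)^{-1}$. By Eq.~(\ref{Y}), the vectors $v_N=f_0^N/\|f_0^N\|$ satisfy Eq.~(\ref{weyl}). The last limit in Eq.~(\ref{weyl}) forces $\sigma\le1$, and the claim is proved.

Now put $\theta=(b-a)/2$, $g=(a+b)/2$ and $d=\sigma^2-\theta$. Take $s$ such that $1_I(M(\sigma+s))$ has finite rank. This projection sends $v_N$ to zero in norm, so $\liminf\|(M(\sigma+s)-\theta)v_N\|\ge g$. On the other hand, $(M(\sigma+s)-\theta)v_N=(d+sA)v_N+o(1)$ and $\|Av_N\|\le2$. Therefore
\begin{equation}
g^2\le d^2+4\sigma ds+4s^2 .
\end{equation}
This holds for almost every $s$, hence for all $s$. The choice $s=-\sigma d/2$ gives
\begin{equation}\label{gap}
g^2\le(1-\sigma^2)(\sigma^2-\theta)^2 .
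\end{equation}

In particular $\sigma<1$ and $|d|>g$. Since $\sigma^2>-a=\theta-g$, we must have $d>0$. Apply the inequality of the arithmetic and geometric means to $1-\sigma^2$, $d/2$, $d/2$. With Eq.~(\ref{gap}) it gives $27g^2\le4(1-\theta)^3$. Also, with $r=\sqrt{1-\sigma^2}\in(0,1)$,
\[
0<b=\theta+g\le\theta+rd=(1-r)(1+r-d).
\]
So $d<2$, and $a<2g<4$.

Conversely, suppose that $a<4$ and $27g^2\le4(1-\theta)^3$. Then $-2<\theta<1$, and $I\subset I_\theta$ by Eq.~(\ref{window}), so (I) applies. The possible windows are thus completely determined.

\medskip\noindent
{\bf (IV)} \emph{Let $a\ge0$ and $b>0$. A system (\ref{class}) that is exact in $(-a,b)$ exists if and only if}
\begin{equation}\label{region}
a<4\qquad\text{\emph{and}}\qquad27(a+b)^2\le2(2+a-b)^3 .
\end{equation}
\emph{When these conditions hold, the system (\ref{density}) with $\theta=(b-a)/2$ is exact in $(-a,b)$ for every $U$ and $w$.}
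\medskip

To return to MKS units, multiply the first $n$ components of $D$ by $\hbar/\sqrt{2m}$, divide the density (\ref{density}) by $\hbar$, and regard $\theta$, $a$ and $b$ as energies. The constants become $\mu^2=(mc^2+\theta)/3$ and $y^2=2mc^2-4\mu^2$. For $w=0$ and $U=V$, Eq.~(\ref{schr}) is
\begin{equation}
i\hbar\,\partial_t\psi=\Big(-\frac{\hbar^2}{2m}\nabla^2+V\Big)\psi ,
\end{equation}
and Eq.~(\ref{region}) becomes $a<2mc^2$ and $27mc^2(a+b)^2\le4(mc^2+a-b)^3$. The largest symmetric window is
\begin{equation}
|\hbar\omega|<\frac{mc^2}{\sqrt{27}} ,
\end{equation}
and the largest window that starts at zero is $0<\hbar\omega<mc^2/4$. For hydrogen, the symmetric window contains every bound state and the continuum up to about $98$ keV.

Equation (\ref{upper}) becomes
\begin{equation}
\sup_{t\in\mathbb R}\|\psi(t)-e^{-ith/\hbar}\psi_0\|\le3\,\Big\|\min\Big(\frac{2h}{mc^2},1\Big)\psi_0\Big\|\le\frac{6\,\|h\psi_0\|}{mc^2}.
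\end{equation}
The constants do not depend on the potential or on the dimension. The middle expression tends to zero as $c\to\infty$ for every $\psi_0\in L^2$, so the convergence is uniform in time for all data.

These results may be compared with earlier ones. The free modes of Ref.~\cite{yeung} obey $E(1+E/mc^2)=\hbar^2k^2/2m$, so the agreement found there holds only to leading order in $E/mc^2$. Apart from normalization and a decoupled field, the same system has recently been studied as a hyperbolic relaxation of the Schr\"odinger equation \cite{kb,biswas,munoz}. Using the method of Ref.~\cite{gr}, Ref.~\cite{munoz} proves an error of order $c^{-2}$ for smooth solutions on bounded time intervals, with nonlinear terms allowed. The nonrelativistic limit of the Dirac equation \cite{thaller} is likewise an expansion in $c^{-2}$. By (III), none of these finite systems can be accurate for all time.

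The closest work on exact embeddings is Gavassino's, which concerns dissipative theories. He showed that the diffusion equation is an exact sector of a causal kinetic theory \cite{gav1}. He also showed that a shift in an internal variable can imitate any stable dissipative dispersion relation, though without a gap separating it from the other modes \cite{gav2}. Here the dynamics is Hamiltonian, there is an arbitrary potential, and the gap is as large as it can be. His explanation of why causality is not violated applies here too: the hidden fields (\ref{W}) hold in advance the information that $\psi$ will need. Bounds from causality on the Taylor coefficients of a dispersion relation are given in Refs.~\cite{heller,creminelli,pajer}, whereas Eq.~(\ref{region}) bounds the frequency range from which all other modes can be excluded. The device of placing the light mode at the end of a gapped chain of fields comes from domain wall fermions and the theory of edge states \cite{kaplan,mong}.

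Two further points deserve mention. First, the potential has to act on the hidden variables. Suppose that it entered a system (\ref{class}) only through a term $V|\psi|^2$, as in Ref.~\cite{yeung}, and that the system were exact in $(0,b)$ for all constant $V\in(0,b/2)$. Let $\Pi$ project onto $\ev^\perp$. By the argument of Eq.~(\ref{mean}) and Fubini's theorem, for almost every $k$ with $k^2<b/2$ there would be uncountably many $V$ with a unit vector satisfying $(M(k)-k^2)u_V=V\,\Pi u_V$. Self-adjointness makes the vectors $\Pi u_V$ mutually orthogonal, so one of them vanishes, since $K$ is separable. Then $M(k)\ev=k^2\ev$ for almost all such $k$, which is impossible because $M(k)$ is affine in $k$.

Second, the results have limits. The system (\ref{density}) has a preferred rest frame and, like that of Ref.~\cite{yeung}, a Hamiltonian that is not bounded below, although its conserved norm is positive. The optimality statements refer to the class (\ref{class}). Exactness has been proved for static external fields, and we make no claim about time-dependent or nonlinear ones.

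\end{document}
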